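# Semi-Cohen algebras from triangle-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zapletal's theorem that some semi-Cohen algebra of uniform density $\mathfrak c^+$ has no complete embedding into a Cohen algebra. The conditions of the forcing are finite triangle-free graphs, and an embedding is ruled out by counting. A second example gives the same conclusion in every density from $\aleph_2$ on.

## 0. Introduction

The Cohen algebra $\mathbb C(I)$ is the completion of the poset $C(I)$ of finite partial functions from a set $I$ to $2$. It has many countable regular subalgebras, and S. Fuchino and T. Jech singled out this feature.

**Definition 1.** A complete Boolean algebra $B$ is *semi-Cohen* if some closed unbounded subset of $[B]^{\aleph_0}$ consists of regular subalgebras of $B$.

The property passes to complete subalgebras. S. Koppelberg and S. Shelah [KS] found complete subalgebras of Cohen algebras that are not Cohen, so the natural converse to ask for is the following.

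**Question 1.** Is each semi-Cohen algebra isomorphic to a complete subalgebra of a Cohen algebra?

The main theorem of J. Zapletal's paper [Z] is a counterexample of uniform density $\mathfrak c^+$. His forcing adds a chain of $\mathfrak c^+$ functions under eventual domination. To exclude such a chain from Cohen extensions, he forms a $\Delta$-system of countable elementary submodels, finds two isomorphic ones, and turns the isomorphism into an automorphism exchanging two names. B. Balcar, T. Jech and J. Zapletal [BJZ, Theorem 5.2] later obtained density $\aleph_2$.

In the first section we prove Zapletal's theorem with a poset whose conditions are amalgamated by taking their union. Its completion codes $\mathfrak c^+$ different sets over $\mathfrak c$ parameters, while a Cohen algebra can code only $\mathfrak c$. No $\Delta$-systems, isomorphisms of models or forcing names are needed. The second section, on which the first does not depend, treats all densities from $\aleph_2$ on. We do not reprove the theorem of [KS].

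Both theorems below are known, and several ideas are borrowed. As in [Z], the obstruction comes from the homogeneity of Cohen algebras; such arguments go back to Kunen [K1]. Our coding is in the spirit of almost disjoint coding [JS]. Forcing with finite structures is studied in [G1] and [Ko]. The closest work is that of M. Golshani [G2], who shows that forcing with all finite triangle-free graphs on at least $\aleph_2$ vertices is not Cohen. He also uses a new common neighbor to exclude an edge. By [KS], not being Cohen does not preclude an embedding; what we add is a restriction on the edges and the counting argument. The second example was suggested by the lemma on branches through trees in [BJZ, Lemma 4.7]. We have not been able to consult the proof of [BJZ, Theorem 5.2], and we claim no priority for that example.

We work in ZFC and write $q\le p$ when $q$ is the stronger condition. The image of $p\in P$ in the completion $RO(P)$ is $[p]$. A subalgebra $A\subset B$ is *regular* if for each nonzero $b\in B$ there is a nonzero $a_0\in A$ such that every nonzero $a\le a_0$ in $A$ meets $b$. A *model* is a countable elementary submodel of a large $H_\theta$ containing the poset at hand, the objects defining it, its completion and the map $p\mapsto[p]$. The traces of models on the completion include a closed unbounded set.

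For $J\subset I$ we regard $\mathbb C(J)$ as a complete subalgebra of $\mathbb C(I)$. We use two standard facts.

- **(C1)** By the c.c.c., each element of $\mathbb C(I)$ is a sum of countably many conditions. Hence it lies in $\mathbb C(J)$ for some countable $J$, and $|\mathbb C(J)|\le\mathfrak c$ whenever $|J|\le\mathfrak c$.
- **(C2)** A permutation $\pi$ of $I$ induces an automorphism of $\mathbb C(I)$, also written $\pi$, which maps $\mathbb C(J)$ onto $\mathbb C(\pi''J)$. If $\pi$ fixes $J$ pointwise, it fixes $\mathbb C(J)$ pointwise.

## 1. The first example

**Theorem 1.** [Z] *Some semi-Cohen algebra of uniform density $\mathfrak c^+$ has no complete embedding into any Cohen algebra.*

*Proof.* We begin with a routine test for being semi-Cohen.

**Lemma 1.** *Let $P$ be a poset. Suppose that for every model $M$ and every $p\in P$ there is $p_0\in P\cap M$ all of whose extensions in $M$ are compatible with $p$. Then $B=RO(P)$ is semi-Cohen.*

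*Proof.* We check that $B\cap M$ is regular. Given $b>0$, choose $p$ with $[p]\le b$ and let $p_0$ be as in the hypothesis. If $a\in B\cap M$ and $0<a\le[p_0]$, then some $q\le p_0$ satisfies $[q]\le a$. By elementarity there is such a $q$ in $M$. Then $a\cdot b\ge[q]\cdot[p]>0$. $\square$ L1

Take sets $X$ and $Y$, disjoint from each other and from $\omega$, with $|X|=\mathfrak c$ and $|Y|=\mathfrak c^+$. Since $\mathfrak c^+\le 2^{\mathfrak c}$, we can fix pairwise distinct sets $X_y\subset X$ for $y\in Y$.

**Definition 2.** $P$ is the set of finite triangle-free graphs with vertices in $\omega\cup X\cup Y$ in which $x\in X$ is adjacent to $y\in Y$ only if $x\in X_y$. We put $q\le p$ if $p$ is an induced subgraph of $q$.

Let $B=RO(P)$. If the graph consisting of the single edge $uv$ is a condition, we write $e_{uv}$ for its image in $B$. In particular, $e_{xn}$ and $e_{yn}$ are defined for all $x\in X$, $y\in Y$ and $n\in\omega$.

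**Lemma 2.**

1. *$B$ is semi-Cohen.*
2. *$B$ has uniform density $\mathfrak c^+$.*
3. *For every $y\in Y$,*
$$X_y=\Big\{x\in X:\ \sum_{n\in\omega}e_{xn}\cdot e_{yn}\ne1\Big\}.$$

*Proof.* (1) Given a model $M$ and $p\in P$, let $p_0$ be the subgraph of $p$ induced on its vertices in $M$. Being finite, $p_0$ belongs to $M$. Let $q\le p_0$ be in $M$. All vertices of $q$ are in $M$, so $p$ and $q$ share exactly the vertices of $p_0$, and both induce $p_0$ on them. Thus $p$ and $q$ are induced subgraphs of $p\cup q$. No edge joins a vertex outside $p$ to a vertex outside $q$, so a triangle in $p\cup q$ would lie in $p$ or in $q$. Hence $p\cup q$ is a common extension, and Lemma 1 applies.

(2) We have $|P|=\mathfrak c^+$. Suppose that a set $D$ of size at most $\mathfrak c$ is dense below some $b>0$. Shrinking its members, we may assume that $D=\{[p]:p\in E\}$ with $|E|\le\mathfrak c$. Choose $y\in Y$ that is a vertex of no $p\in E$. Each $p\in E$ has an extension in which $y$ and the vertex $0\in\omega$ are adjacent, and one in which they are nonadjacent vertices. So $b\cdot e_{y0}$ is nonzero and has no member of $D$ below it, a contradiction.

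(3) If $x\in X_y$, then $e_{xy}$ is defined and nonzero. It is disjoint from every $e_{xn}\cdot e_{yn}$, since no condition contains a triangle. So the sum is not $1$.

If $x\notin X_y$, take any $p\in P$. Add $x$ and $y$ to it as isolated vertices if they are missing, and then add a new vertex $n\in\omega$ adjacent to just $x$ and $y$. As $xy$ is not an edge, no triangle appears. The result is an extension of $p$ whose image lies below $e_{xn}\cdot e_{yn}$. So the sum is $1$. $\square$ L2

Now suppose that $B$ is a complete subalgebra of $\mathbb C(I)$, so that the sums in Lemma 2(3) may be computed there. Enlarging $I$, we may assume $|I|>\mathfrak c$. By (C1) there is $J\subset I$ of size at most $\mathfrak c$ such that $e_{xn}\in\mathbb C(J)$ for all $x\in X$ and $n\in\omega$. Fix a countably infinite $S\subset I\setminus J$.

Let $y\in Y$. By (C1) there is a countable $S_y\subset I\setminus J$ such that $e_{yn}\in\mathbb C(J\cup S_y)$ for all $n$. Choose a permutation $\pi_y$ of $I$ that fixes $J$ pointwise and maps $S_y$ into $S$. The induced automorphism preserves sums and fixes every $e_{xn}$, so Lemma 2(3) gives
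$$X_y=\Big\{x\in X:\ \sum_{n\in\omega}e_{xn}\cdot\pi_y(e_{yn})\ne1\Big\}.$$
Thus $X_y$ is determined by the sequence $\langle\pi_y(e_{yn}):n\in\omega\rangle$, whose terms lie in $\mathbb C(J\cup S)$. By (C1) there are at most $\mathfrak c^{\aleph_0}=\mathfrak c$ such sequences. But there are $\mathfrak c^+$ different sets $X_y$, a contradiction. $\square$ T1

## 2. The second example

Counting sequences does not reach densities at or below $\mathfrak c$. For these we use a different poset, together with the fact that $C(J)$ has at most $\aleph_1$ elements when $|J|\le\aleph_1$.

**Theorem 2.** ([BJZ] for $\lambda=\aleph_2$) *For every cardinal $\lambda\ge\aleph_2$, some semi-Cohen algebra of uniform density $\lambda$ has no complete embedding into any Cohen algebra.*

*Proof.* There are $\aleph_2$ uncountable subsets of $\omega_1$ with pairwise countable intersections [K2, Chapter II, Theorem 1.2]. List them without repetition as $F_i$, $\omega_1\le i<\omega_2$. Put $F_i=i$ for $i<\omega_1$, and $F_i=\omega$ for $\omega_2\le i<\lambda$. Then $F_i\cap F_j$ is countable whenever $i\ne j$.

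**Definition 3.** A condition $p\in Q$ consists of finite sets $a_p\subset\lambda$ and $s_p\subset\omega_1$, together with values $p(i,\xi)\in2$ for all $i\in a_p$ and $\xi\in s_p\cap F_i$. We put $q\le p$ if $a_q\supset a_p$, $s_q\supset s_p$, $q$ keeps the values of $p$, and
$$q(i,\xi)=q(j,\xi)\quad\text{whenever } i,j\in a_p \text{ and } \xi\in(s_q\setminus s_p)\cap F_i\cap F_j.$$

Any new $\xi$ can be added to $s_p$ with all new values $0$, and any new $i$ can be added to $a_p$ with arbitrary values. So a generic filter yields functions $f_i:F_i\to2$ for $i<\lambda$. Let $B=RO(Q)$, and for $\xi\in F_i$ let $e_{i\xi}$ be the Boolean value of "$f_i(\xi)=1$".

**Lemma 3.**

1. *$B$ is semi-Cohen.*
2. *If $i\notin a_p$ and $\xi\in F_i$, then $[p]$ meets both $e_{i\xi}$ and its complement.*
3. *$B$ has uniform density $\lambda$.*
4. *It is forced that any two functions $f_i$, $f_j$ differ at only finitely many points of $F_i\cap F_j$.*

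*Proof.* (1) Given a model $M$ and $p\in Q$, let $p_0\in M$ be the restriction of $p$ to $a_p\cap M$ and $s_p\cap M$. Let $q\le p_0$ be in $M$. Then $a_q,s_q\subset M$, so $p$ and $q$ agree wherever both have a value. We fill in the missing values of a condition $r$ with $a_r=a_p\cup a_q$ and $s_r=s_p\cup s_q$, one $\xi$ at a time.

- If $\xi\in s_p\cap s_q$, no value is missing.
- If $\xi\in s_q\setminus s_p$, the existing values $q(i,\xi)$ with $i\in a_p\cap M$ are all equal, because $q\le p_0$. Use that common value, or $0$ if there is none, for the missing ones.
- If $\xi\in s_p\setminus s_q$, then $\xi\notin M$. For distinct $i,j\in a_q$, the set $F_i\cap F_j$ is a countable element of $M$, hence a subset of $M$. So at most one $i\in a_q$ has $\xi\in F_i$, and we may fill in arbitrarily.

The second case ensures $r\le p$ and the third ensures $r\le q$. Now apply Lemma 1.

(2) Add $\xi$ to $s_p$ if necessary, and then add $i$ with either value at $\xi$.

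(3) We have $|Q|=\lambda$. Given fewer than $\lambda$ conditions, choose $i>0$ lying in none of their sets $a_p$. By (2), all their images meet $e_{i0}$ and none lies below it. So these images are not dense below any nonzero element.

(4) A condition $p$ with $i,j\in a_p$ forces that $f_i$ and $f_j$ agree on $(F_i\cap F_j)\setminus s_p$, and such conditions are dense. $\square$ L3

Suppose that $B$ is a complete subalgebra of $\mathbb C(I)$. By (C1), choose $J\subset I$ of size at most $\aleph_1$ such that $e_{j\xi}\in\mathbb C(J)$ for all $\xi<j<\omega_1$.

**Lemma 4.** *For every $i$ with $\omega_1\le i<\omega_2$ there is $\xi_i\in F_i$ such that $e_{i\xi_i}\in\mathbb C(J)$.*

*Proof.* Let $K$ be a copy of $I\setminus J$ disjoint from $I$. Let $\pi$ be the permutation of $I\cup K$ that fixes $J$ pointwise and exchanges $I\setminus J$ with $K$.

Let $G$ be generic for $\mathbb C(I\cup K)$. Both $G\cap B$ and $\{b\in B:\pi(b)\in G\}$ are generic for $B$. They yield families $\langle f_j:j<\lambda\rangle$ and $\langle f'_j:j<\lambda\rangle$, and $f_j=f'_j$ for $j<\omega_1$ by the choice of $J$. By Lemma 3(4), for each $j<\omega_1$ both $f_i$ and $f'_i$ agree with $f_j$ at all but finitely many points of $F_i\cap j$. So the set
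$$\{\xi\in F_i:f_i(\xi)\ne f'_i(\xi)\}$$
has finite intersection with every countable ordinal. Since $\omega_1$ is preserved, this set is finite.

By the c.c.c., some countable ground model set is forced to contain it. Take $\xi_i\in F_i$ outside that countable set. Then $e_{i\xi_i}=\pi(e_{i\xi_i})$, so this element belongs to both $\mathbb C(I)$ and $\mathbb C(J\cup K)$. Whenever a Cohen condition $t$ lies below it, so does $t\restriction I$, and therefore so does $(t\restriction I)\restriction(J\cup K)=t\restriction J$. Hence $e_{i\xi_i}\in\mathbb C(J)$. $\square$ L4

Each of the elements $e_{i\xi_i}$ is nonzero, so it lies above a member of $C(J)$. There are $\aleph_2$ indices $i$ and $|C(J)|\le\aleph_1$. Hence one $t\in C(J)$ lies below $e_{i\xi_i}$ for all $i$ in some infinite set $Z$.

On the other hand, for each $p\in Q$ there is $i\in Z\setminus a_p$, and then $[p]\not\le e_{i\xi_i}$ by Lemma 3(2). So $\prod_{i\in Z}e_{i\xi_i}=0$ in $B$, and therefore in $\mathbb C(I)$. This contradicts the choice of $t$. $\square$ T2
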